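\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ls}{\langle s\rangle}
\newcommand{\Lw}{\mathcal Lw}
\newcommand{\Bw}{\mathcal Bw}
\title[Holonomy under complete second Chern--Ricci flows]{Chern holonomy under complete\\second Chern--Ricci flows}
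\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that full and restricted Chern holonomy are constant along
a complete second Chern--Ricci flow with bounded torsion and bounded
second Chern--Ricci curvature. Time-integrable bounds suffice, and
the full curvature tensor may be unbounded. This extends a theorem
of Liao for compact manifolds. In particular, a complete
K\"ahler--Ricci flow with bounded Ricci curvature preserves holonomy
in both time directions. When the second Chern--Ricci curvature is
bounded, we also find the growth rate of the torsion at which
holonomy can begin to increase. It cannot do so under linear growth,
whereas for every \(\varepsilon>0\) it does so along an immortal
solution with growth of order \(1+\varepsilon\). The preservation
proof attaches a linear heat equation to each parallel tensor. It
also applies to bundle heat flow over an evolving base, without any
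analyticity in time.
\end{abstract}
\maketitle

\section{Introduction}
A family of Hermitian metrics \(g(t)\) on a complex manifold \(M\)
is a second Chern--Ricci flow if
\begin{equation}\label{eq:flow}
 \partial_tg_{i\bar j}=-\Ric^{(2)}_{i\bar j},\qquad
 \Ric^{(2)}_{i\bar j}=g^{k\bar l}R_{k\bar li\bar j},
\end{equation}
where \(R\) is the Chern curvature. This is one of the Hermitian
curvature flows of Streets and Tian \cite{ST}, and it is the
K\"ahler--Ricci flow when the Chern torsion \(T\) vanishes.
On complete noncompact manifolds, Lee \cite{Lee} proved short-time
existence and derivative estimates under bounds on the initial
curvature and torsion.

Holonomy is well understood along complete Ricci flows with bounded
curvature. Hamilton \cite{Ham} observed that the restricted group
cannot increase, Kotschwar \cite{Khol} proved that it cannot
decrease, and Cook and Kotschwar \cite{CK} passed to the full group.
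Liao \cite[Theorem 1.1]{Liao} recently proved that \eqref{eq:flow}
preserves full and restricted Chern holonomy when \(M\) is compact.
That proof rests on analyticity in time and on solving the flow
inside a reduction of the structure group.

We study what must be assumed at infinity when \(M\) is not compact.
Two quantities turn out to matter: the velocity \(\Ric^{(2)}\) of
the metric, and the torsion. No other part of the curvature has to
be controlled.

\subsection{A preservation theorem on complete manifolds}
Let \(I=[0,t_1]\). Define isometries
\(U(t):(T^{1,0}M,g(0))\to(T^{1,0}M,g(t))\) by
\(U_t=\tfrac12(\Ric^{(2)})^\sharp U\) and \(U(0)=\Id\), and let
\(A(t)\) be the pullback by \(U(t)\) of the Chern connection of
\(g(t)\).

\begin{theorem}\label{thm:main}
Let \(g(t)\), \(t\in I\), be a second Chern--Ricci flow which is
complete at some time, and suppose that
\begin{equation}\label{eq:integrable}
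 \int_I\sup_M\bigl(|\Ric^{(2)}|+|T|^2\bigr)\,dt<\infty .
\end{equation}
Then \(\Hol_p(A(t))\) and \(\Hol^0_p(A(t))\) do not depend on
\(t\in I\), whether or not they are closed. A tensor formed from
\(T^{1,0}M\) and its dual which is Chern parallel at one time is
Chern parallel at every time.
\end{theorem}

Condition \eqref{eq:integrable} is scale invariant. It holds on
every compact manifold, and for every solution with bounded Chern
curvature and torsion. In the K\"ahler case it is weaker than the
bound on the full curvature tensor assumed in \cite{Khol,CK}.

\begin{corollary}\label{cor:kahler}
A complete K\"ahler--Ricci flow on \(M\times I\) with bounded Ricci
curvature, or more generally with \(\int_I\sup_M|\Ric|\,dt<\infty\),
has constant full and restricted holonomy.
\end{corollary}

\subsection{The critical growth of the torsion}
Corollary~\ref{cor:kahler} suggests that a bound on \(\Ric^{(2)}\)
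alone might be enough in general. This is false, and the next
theorem gives the exact exponent at which holonomy can begin to
increase. Here \(\rho\) is the \(g(0)\)-distance from a fixed point.

\begin{theorem}\label{thm:sharp}
Consider second Chern--Ricci flows for which \(g(0)\) is complete
and \(\Ric^{(2)}\) is uniformly bounded in space and time.
\begin{enumerate}
\item[(i)] If \(|T|\le C(1+\rho)\) on \(M\times I\), then for
\(\tau\le t\) in \(I\),
\[
 \Hol_p(A(t))\subset\Hol_p(A(\tau)),\qquad
 \Hol^0_p(A(t))\subset\Hol^0_p(A(\tau)).
\]
\item[(ii)] For every \(\varepsilon>0\) there are an integer \(m\)
and an immortal flow of this kind on \(SL(2,\C)^m\times\C\) such
that \(|T|\le C(1+\rho)^{1+\varepsilon}\) and
\[
 \dim\Hol_p(A(t))=\dim\Hol_p(A(0))+1\qquad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

The initial metric in (ii) has \(\Ric^{(2)}=0\), so it is also a
stationary solution. Thus complete solutions of \eqref{eq:flow} with
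bounded \(\Ric^{(2)}\) need not be unique. In contrast, Huang and
Peng \cite[Corollary 1.2]{HP} proved short-time uniqueness of
complete K\"ahler--Ricci flows from complete metrics with bounded
Ricci curvature.

\subsection{Prior work and scope}
The closest result is \cite[Theorem 3.1]{Liao}. It treats bundle
heat flow on a compact manifold, provided that the bundle metric and
the base metric are analytic in positive time.
Theorem~\ref{thm:bundle} below removes the analyticity and allows a
complete base. Its last step, which passes from a reduction of the
metric to an inclusion of groups, follows
\cite[Lemmas 3.2 and 3.4]{Liao} and goes back to \cite{CK}.
Cook \cite{Cook} showed that product structures persist forward in
time under Ricci flow with a \(C/t\) bound on the full curvature;
that result and Corollary~\ref{cor:kahler} do not contain each other.

The new ingredient is Lemma~\ref{lem:parallel}. If \(\sigma\) is
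parallel for a bundle metric \(k(\tau)\), then
\(k(t)^{-1}k(\tau)\sigma-\sigma\) solves a \emph{linear} heat
equation. The associated energy is defined by the fixed operator
\(\db\), so its variation involves the velocities of the metrics but
none of their derivatives. We treat this equation by the
log-convexity method of Agmon--Nirenberg \cite{AN} and
Bardos--Tartar \cite{BT}, which Kotschwar \cite{Kfreq} has applied
to geometric flows. The Gaussian weight used for forward uniqueness
is classical, as is the link between nonuniqueness and stochastic
incompleteness used in the example; see \cite{Gri}. The volume
estimate adapts the Laplacian comparison in \cite[Theorem 4.2]{Tos}.

The sharpness in Theorem~\ref{thm:sharp} concerns the forward
direction. We do not know whether holonomy can decrease when the
torsion is unbounded but grows at most linearly. Nor do we know
whether a bound on the full Chern curvature makes every torsion
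hypothesis unnecessary.

Section~\ref{sec:example} constructs the example,
Section~\ref{sec:preserve} proves the preservation statements, and
Section~\ref{sec:further} comments on the hypotheses.

\subsection*{Conventions}
Manifolds are connected and have no boundary. Flows are smooth on
\(M\times I\), with no uniformity in space unless it is stated.
In a holomorphic frame a bundle metric is \(|v|^2=v^*hv\), and
\[
 \nabla_i=\partial_i+h^{-1}\partial_ih,\qquad
 R_{i\bar j}=[\nabla_i,\partial_{\bar j}]
            =-\partial_{\bar j}(h^{-1}\partial_ih).
\]
Lengths are measured by \(g_{i\bar j}dz^id\bar z^j\). We write
\(\Delta=g^{i\bar j}\partial_i\partial_{\bar j}\) and
\(\theta_i=T_{ik}^k\). Constants \(C\) may depend on the given data,
but not on the point, the time, or a cutoff radius.

\section{A complete solution with increasing holonomy}\label{sec:example}
We prove Theorem~\ref{thm:sharp}(ii). The plan is to construct a
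complete metric with \(\Ric^{(2)}=0\) whose heat equation admits
data entering from infinity, and to place such a solution on an
additional flat factor.

\subsection{Harmonic functions on hyperbolic space}
Let \(\HH=\{(x_1,x_2,y):y>0\}\) be hyperbolic three-space, with
Laplacian \(\Delta_\HH=y^2(\partial_1^2+\partial_2^2+\partial_y^2)-y\partial_y\).
Put \(s=-\log y\) and \(\ls=2+\max\{s,0\}\). In this section
\(\nabla\) is the hyperbolic gradient. We have \(|\nabla s|=1\) and
\(\Delta_\HH F(s)=F''+2F'\).

\begin{lemma}\label{lem:harmonic}
For \(1<b_1<b_2\) there are real harmonic functions
\(u_1,\dots,u_m\) on \(\HH\) such that
\(\lambda=(\sum_je^{u_j})^{1/2}\) satisfies
\begin{equation}\label{eq:lambda}
 C^{-1}\ls^{b_1}\le\lambda^2\le C\ls^{b_2},\qquad
 |\nabla u_j|\le C\log\ls .
\end{equation}
\end{lemma}
\begin{proof}
Let \(\varphi(r)=rK_1(r)\), where \(K_1\) is the modified Bessel
function. It solves \(r\varphi''-\varphi'-r\varphi=0\), decreases
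from \(1\) to \(0\) on \((0,\infty)\), and satisfies
\(\varphi+r(\varphi+|\varphi'|)\le C/(1+r)\).
For a small \(\delta>0\) and \(k\ge0\), set
\[
 a_k=(1+\delta)^k,\qquad s_k=e^{a_k},\qquad
 W_k=a_k\,\varphi(e^{s_k}y)\exp(ie^{s_k}x_1).
\]
Each \(W_k\) is harmonic, \(|W_k|\le a_k\), and
\(|W_k|+|\nabla W_k|\le Ca_k\min\{1,e^{s-s_k}\}\).
Choose \(c>0\) and integers \(p,q\ge2\) with
\[
 \varphi(e^{-c})\ge1-\delta,\qquad \cos(\pi/p)\ge1-\delta,\qquad
 \sum_{n\ge1}(1+\delta)^{-qn}\le\delta ,
\]
and let \(F_l=\sum_{k\equiv l\ (\mathrm{mod}\ q)}W_k\) for
\(0\le l<q\).

For \(k\ge-1\), on the set \(s<s_{k+1}+c\), the terms with index at
least \(k+2\) contribute at most
\[
 Ce^c\sum_{n\ge1}a_ne^{s_{n-1}-s_n}<\infty
\]
to \(|F_l|+|\nabla F_l|\). Hence the \(F_l\) are harmonic, and they
and their gradients are bounded on \(s<s_0+c\).

Now let \(s_k+c\le s<s_{k+1}+c\) with \(k\ge0\). Then
\(a_k\le\log\ls\le(1+\delta)a_k+C\). By the choice of \(q\), every
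\(l\) satisfies
\[
 |F_l|\le(1+\delta)^2a_k+C,\qquad |\nabla F_l|\le Ca_k .
\]
For \(l\equiv k\), the series does not contain \(W_{k+1}\), its
terms before \(W_k\) sum to at most \(\delta a_k\) in modulus, and
\(|W_k|\ge(1-\delta)a_k\). Thus \(|F_l|\ge(1-2\delta)a_k-C\) for
this \(l\).

Fix \(b\in(b_1,b_2)\), and let \(u_1,\dots,u_m\) be the \(m=pq\)
functions \(b\re(e^{2\pi in/p}F_l)\), \(0\le n<p\), \(0\le l<q\).
The choice of \(p\) gives
\[
 b\,\frac{(1-\delta)(1-2\delta)}{1+\delta}\log\ls-C
 \le\max_ju_j\le b(1+\delta)^2\log\ls+C .
\]
This yields \eqref{eq:lambda} when \(\delta\) is small.
\end{proof}

\begin{lemma}\label{lem:heat}
There is a smooth real function \(f\) on \(\HH\times[0,\infty)\) with
\[
 f_t=\lambda^2\Delta_\HH f,\qquad f(\cdot,0)=0,\qquad
 |f|+|f_t|+|\nabla f|\le C,
\]
such that \(f_t(\cdot,t)\not\equiv0\) for every \(t>0\).
\end{lemma}
\begin{proof}
Take \(\omega(s)=C\ls^{-b_1}\ge\lambda^{-2}\), and put
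\[
 G(s)=\int_s^\infty\int_{-\infty}^re^{-2(r-r')}\omega(r')\,dr'\,dr .
\]
The inner integral is at most \(C\langle r\rangle^{-b_1}\).
Since \(b_1>1\), the function \(G\) is finite and positive, and it
tends to zero as \(s\to\infty\). Also \(G''+2G'=-\omega\), so
\(\lambda^2\Delta_\HH G\le-1\).

Let \(\chi(t)=e^{-1/t}\) for \(t>0\) and \(\chi(t)=0\) for
\(t\le0\), and let \(K\) bound \(|\chi'|\) and \(|\chi''|\).
On a geodesic ball of radius \(R\), let \(f_R\) solve the equation
with boundary value \(\chi(t)\) and with \(f_R=0\) for \(t\le0\).
It is smooth up to the boundary, and \(\partial_tf_R\) solves the
same equation with boundary value \(\chi'\). The function
\(\chi'-KG\) is a subsolution, so the maximum principle gives
\[
 0\le f_R\le1,\qquad |\partial_tf_R|\le K,\qquad
 \partial_tf_R\ge\chi'(t)-KG .
\]
By interior estimates, a subsequence converges locally smoothly on
\(\HH\times\mathbb R\) to a solution \(f\) with the same bounds.
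For \(t>0\), the last bound makes \(f_t\) positive where \(s\) is
large. Finally \(f\) and \(\Delta_\HH f=\lambda^{-2}f_t\) are
bounded, so the elliptic gradient estimate on unit balls bounds
\(\nabla f\).
\end{proof}

\subsection{The solution}
Identify \(\HH\) with \(SL(2,\C)/SU(2)\). Let \(X_1,X_2,X_3\) be the
left-invariant holomorphic vector fields given by the Pauli matrices
\(\sigma_a\). For real \(r\) we have \(e^{ir\sigma_a}\in SU(2)\),
while the curves \(r\mapsto xe^{r\sigma_a}SU(2)\), \(x\in SL(2,\C)\),
are three orthogonal geodesics of speed two. Hence a real function
\(F\) pulled back from \(\HH\) satisfies
\begin{equation}\label{eq:casimir}
 \sum_aX_a\overline X_aF=\Delta_\HH F,\qquad
 \sum_a|X_aF|^2=|\nabla F|^2 .
\end{equation}

Let \(M=SL(2,\C)^m\times\C\), with coordinate \(\zeta\) on \(\C\).
Functions on \(\HH\) are pulled back through the first factor.
Write \(X_a^{(i)}\) for \(X_a\) on the \(i\)th factor, and set
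\[
 Y_{a,j}=X_a^{(1)}+\dots+X_a^{(j)},\qquad 1\le j\le m .
\]
Together with \(\partial_\zeta\), these fields form a left-invariant
holomorphic frame. If \([X_a,X_b]=\sum_cc_{ab}^cX_c\), then
\begin{equation}\label{eq:bracket}
 [Y_{a,j},Y_{b,k}]=\sum_cc_{ab}^c\,Y_{c,\min(j,k)} .
\end{equation}
Define \(g(t)\) by making this frame orthogonal, with
\begin{equation}\label{eq:example}
 |Y_{a,j}|^2=e^{-u_j},\qquad |\partial_\zeta|^2=e^{f(t)} .
\end{equation}

Every \(Y_{a,j}\) acts as \(X_a\) on functions pulled back from
\(\HH\). For these functions \eqref{eq:casimir} therefore gives
\(\Delta F=\lambda^2\Delta_\HH F\) and
\(|\partial F|_g=\lambda|\nabla F|\).
The tangent bundle is an orthogonal sum of holomorphic line bundles.
Thus \((\Ric^{(2)})^\sharp\) is diagonal, with entry
\(\Delta u_j=0\) on \(Y_{a,j}\) and entry \(-\Delta f=-f_t\) on
\(\partial_\zeta\). It follows that \eqref{eq:example} solves
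\eqref{eq:flow} for all \(t\ge0\), that \(\Ric^{(2)}\) is uniformly
bounded, and that it vanishes at \(t=0\).

\subsection{Completeness and torsion}
Take \(b_2<2\). Since \(|\partial s|_g=\lambda\le C\ls^{b_2/2}\),
the function \(\ls^{1-b_2/2}\) is Lipschitz for \(g(0)\). Hence
\begin{equation}\label{eq:distance}
 \ls^{1-b_2/2}\le C(1+\rho).
\end{equation}
In particular \(\lambda\) is bounded along any path of finite
length. As \(e^{-u_j}\ge\lambda^{-2}\), the path also has finite
length for a left-invariant metric. So \(g(0)\) is complete, and the
same holds for every \(g(t)\) because \(f\) is bounded.

For two members of an orthogonal holomorphic frame,
\[
 T(Y,Y')=(Y\log|Y'|^2)\,Y'-(Y'\log|Y|^2)\,Y-[Y,Y'] .
\]
After division by \(|Y||Y'|\), the first two terms have norm at most
\(\lambda(\max_j|\nabla u_j|+|\nabla f|)\).
By \eqref{eq:bracket}, the last has norm at most
\[
 C\exp\bigl(\tfrac12(u_j+u_k-u_{\min(j,k)})\bigr)
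 =C\exp\bigl(\tfrac12u_{\max(j,k)}\bigr)\le C\lambda .
\]
Combining this with \eqref{eq:lambda} and \eqref{eq:distance}, we get
\[
 |T|\le C\ls^{b_2/2}\log\ls
    \le C(1+\rho)^{b_2/(2-b_2)}\log(2+\rho).
\]
For \(b_2\) close to \(1\), this is at most
\(C(1+\rho)^{1+\varepsilon}\).

\subsection{The holonomy calculation}
The Chern connection is diagonal, with curvature entries
\(\partial\db u_j\) and \(-\partial\db f\). Parallel transport fixes
diagonal endomorphisms. By the Ambrose--Singer theorem \cite{AS},
the dimension of the holonomy group is therefore the dimension of
the real span of the forms
\[
 i\partial\db u_1,\ \dots,\ i\partial\db u_m,\ i\partial\db f(t)
\]
on \(M\). The last form vanishes at \(t=0\). For \(t>0\) it is
independent of the others, since they are trace-free and its trace
\(f_t\) is not identically zero. This proves
Theorem~\ref{thm:sharp}(ii).

\section{Preservation on complete manifolds}\label{sec:preserve}
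We work with a general bundle. Let \(g(t)\), \(t\in I\), be any
smooth family of Hermitian metrics on \(M\). Let \(h(t)\) be smooth
metrics on a holomorphic bundle \(E\) which solve
\begin{equation}\label{eq:bundle}
 h^{-1}h_t=-S,\qquad S=g^{i\bar j}R_{i\bar j}(h).
\end{equation}
Equation \eqref{eq:flow} is the case \(E=T^{1,0}M\), \(h=g\).
Write \(\nabla^t\) for the Chern connection of \(h(t)\), and
\(\mathfrak h_t\subset\End E\) for its bundle of holonomy algebras.
As before, \(U_t=\frac12SU\), \(U(0)=\Id\), and
\(A(t)=U(t)^{-1}\circ\nabla^t\circ U(t)\).

Assume that some \(g(t_0)\) is complete, with distance function
\(\rho\) from a point \(p\), and that
\begin{equation}\label{eq:slice}
 |T|\le K(1+\rho)^\alpha,\qquad
 \Ric^{(2)}\ge-K^2(1+\rho)^{2\alpha}g\qquad\text{at }t=t_0,
\end{equation}
where \(K\ge1\). Fix \(\tau\in I\). We consider two cases, each
with its own interval \(J\).
\begin{enumerate}
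\item[(a)] \(\alpha=0\), and
\(\kappa(t)=1+\sup_M(|\partial_tg|+|S|+|T|^2)\) is integrable on
\(I\). Put \(J=I\).
\item[(b)] \(\alpha=1\), and \(|\partial_tg|+|S|\le K\) and
\(|T|\le K(1+\rho)\) on \(M\times I\). Put \(J=[\tau,t_1]\).
\end{enumerate}
In either case the metrics \(g(t)\) are uniformly equivalent to each
other, and so are the metrics \(h(t)\).

\begin{theorem}\label{thm:bundle}
In cases \textup{(a)} and \textup{(b)}, the following hold for every
\(t\in J\).
\begin{enumerate}
\item[(i)] Every \(\nabla^\tau\)-parallel tensor formed from \(E\)
and \(E^*\) is \(\nabla^t\)-parallel.
\item[(ii)] \(h(t)=h(\tau)e^{v}\) for a section \(v\) of
\(i\mathfrak h_\tau\).
\item[(iii)] \(\Hol_p(A(t))\subset\Hol_p(A(\tau))\) and
\(\Hol^0_p(A(t))\subset\Hol^0_p(A(\tau))\).
\end{enumerate}
In case \textup{(a)} the inclusions are equalities.
\end{theorem}

On a compact manifold, case (a) applies to every smooth solution of
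\eqref{eq:bundle}. Theorem~\ref{thm:main}, and with it
Corollary~\ref{cor:kahler}, follows from case (a) by choosing
\(t_0\) with \(\kappa(t_0)<\infty\). Theorem~\ref{thm:sharp}(i) is
case (b) with \(t_0=0\).

For a section \(w\) of a Hermitian holomorphic bundle, set
\(\Box w=g^{i\bar j}\nabla_i\partial_{\bar j}w\).
Since \(\partial_i(g^{i\bar j}\det g)=g^{i\bar j}\theta_i\det g\),
every compactly supported Lipschitz section \(\phi\) satisfies
\begin{equation}\label{eq:parts}
 \int\langle\Box w,\phi\rangle\,dV
 =-\int\langle\db w,\db\phi\rangle\,dV
  -\int g^{i\bar j}\theta_i\langle\partial_{\bar j}w,\phi\rangle\,dV .
\end{equation}
In particular, the Riemannian Laplacian \(\Delta^{\mathbb R}\)
differs from \(4\Delta\) by a vector field of length at most
\(C|T|\).

\subsection{A volume estimate}
\begin{lemma}\label{lem:volume}
If a complete metric satisfies \eqref{eq:slice} with
\(\alpha\in\{0,1\}\), then
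\[
 \Vol B(p,R)\le\exp\bigl(C(1+R)^{1+\alpha}\bigr).
\]
\end{lemma}
\begin{proof}
Let \(x\) lie outside the cut locus of \(p\), with
\(r=\rho(x)\ge1\), and put \(L=K(1+r)^\alpha\).
Let \(\gamma:[0,r]\to M\) be the unit-speed minimizing geodesic from
\(p\) to \(x\), and let \(Z\) be the \((1,0)\)-part of its velocity.
Given a piecewise smooth \((1,0)\)-field \(V\) along \(\gamma\) with
\(V(0)=0\), let \(\gamma_\zeta\) be the Chern exponential of
\(\zeta V\), for small \(\zeta\in\C\). In holomorphic coordinates,
\[
 \gamma_\zeta=\gamma+\zeta V-\tfrac12\zeta^2\Gamma(V,V)+O(|\zeta|^3),
\]
so the variation is holomorphic in \(\zeta\) to second order.
At \(\zeta=0\), the covariant \(\zeta\)-derivative of its
\((1,0)\)-velocity is \(\nabla_{\dot\gamma}V+T(V,Z)\).

We have \(\rho^2(\gamma_\zeta(r))\le r\int_0^r|\dot\gamma_\zeta|^2\),
with equality at \(\zeta=0\). Applying
\(\partial_\zeta\partial_{\bar\zeta}\) there gives
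\[
 (\rho^2)_{i\bar j}V^i\overline{V^j}\big|_x
 \le r\int_0^r\Bigl(|\nabla_{\dot\gamma}V+T(V,Z)|^2
       -\langle R(V,\overline V)Z,Z\rangle\Bigr).
\]
Take \(V=\chi e_a\), where \(e_a\) runs through a Chern-parallel
unitary frame and \(\chi(\xi)=\max\{0,1-L(r-\xi)\}\).
On summing over \(a\), the curvature terms add up to
\(\chi^2\Ric^{(2)}(Z,\overline Z)\). Thus
\(2r\Delta\rho\le\Delta\rho^2\le CrL\) at \(x\), and so
\(\Delta^{\mathbb R}\rho\le CL\).
In polar coordinates, \(\Delta^{\mathbb R}\rho\) is the radial
derivative of the logarithm of the area element. Integration from
radius one proves the lemma.
\end{proof}

\subsection{A linear uniqueness lemma}
\begin{lemma}\label{lem:unique}
Assume \textup{(a)} or \textup{(b)}. Let \(V\) be a holomorphic
bundle with smooth metrics \(k(t)\) such that
\(|k^{-1}k_t|\le C|S|\). If a bounded smooth section \(w\) of \(V\)
over \(M\times J\) satisfies
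\[
 w_t=\Box w,\qquad w(\tau)=0,\qquad |w_t|\le C|S|,
\]
then \(w=0\).
\end{lemma}
\begin{proof}
Let \(\eta\) be a time-independent Lipschitz cutoff which equals one
on \(\rho\le R\), vanishes on \(\rho\ge2R\), and has
\(|\partial\eta|\le C/R\). We take \(R\ge1\).

\smallskip
\noindent\emph{Case} (b).
By Lemma~\ref{lem:volume}, \(e^{-\beta(1+\rho)^2}\) is integrable
for some \(\beta\ge1\). On \([\tau,\tau+\delta]\cap J\), put
\(\psi=\beta(1+(t-\tau)/\delta)(1+\rho)^2\).
Use \eqref{eq:parts} with \(\phi=\eta^2e^{-\psi}w\), and absorb the
terms linear in \(\db w\). This gives
\begin{align*}
 \frac d{dt}\int\eta^2|w|^2e^{-\psi}dV
 &\le\int\bigl(C+C|\theta|^2+C|\partial\psi|^2-\psi_t\bigr)
       \eta^2|w|^2e^{-\psi}dV\\
 &\qquad+C\int|\partial\eta|^2|w|^2e^{-\psi}dV .
\end{align*}
The bracket is at most \((C\beta^2-\beta/\delta)(1+\rho)^2\), which
is negative for a small \(\delta\) independent of \(\tau\).
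The last integral is \(O(R^{-2})\). Letting \(R\to\infty\) shows
that \(w=0\) on this interval, and we repeat the argument finitely
many times.

\smallskip
\noindent\emph{Case} (a)\emph{: the energy identities.}
By Lemma~\ref{lem:volume}, there is \(L\) such that the measures
\(d\mu=e^{-L\rho}dV_{g(t)}\) have uniformly bounded mass.
Let \((\cdot,\cdot)\) and \(\|\cdot\|\) refer to \(L^2(d\mu)\).
Define \(\Bw\) and \(\Lw\) by
\[
 \Bw=g^{i\bar j}(L\partial_i\rho-\theta_i)\partial_{\bar j}w,\qquad
 w_t=-\Lw+\Bw .
\]
Then \eqref{eq:parts} gives, for compactly supported \(\phi\),
\begin{equation}\label{eq:weak}
 (\Lw,\phi)=(\db w,\db\phi),\qquad |\Bw|^2\le C\kappa|\db w|^2 .
\end{equation}
Put \(H=\|w\|^2\) and \(D=\|\db w\|^2\). We must first show that
\(D\) is finite and can be differentiated.

Taking \(\phi=\eta^2w\), and using the bounds on \(w\) and \(w_t\),
we obtain
\[
 \|\eta\db w\|^2\le C\kappa^{1/2}\|\eta\db w\|+C\kappa .
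\]
Hence \(D\le C\kappa\), so \(D\) is integrable in time. At each time
with \(\kappa<\infty\), letting \(R\to\infty\) in the same identity
gives \(D=(\Lw,w)\).

The operator \(\db\) and the weight \(e^{-L\rho}\) do not depend on
time. The logarithmic time derivatives of \(g\), \(k\) and \(dV\)
are \(O(\kappa)\). Taking \(\phi=\eta^2w_t\) therefore gives
\begin{equation}\label{eq:cutoff}
 \frac d{dt}\|\eta\db w\|^2
 =2\re(\Lw,\eta^2w_t)-4\re(\db w,\db\eta\otimes\eta w_t)
  +O\bigl(\kappa\|\eta\db w\|^2\bigr).
\end{equation}
Substituting \(\Lw=\Bw-w_t\) and using \eqref{eq:weak}, we find
\[
 \frac d{dt}\|\eta\db w\|^2+\|\eta w_t\|^2
 \le C\kappa\|\eta\db w\|^2+CD .
\]
Fix a time \(t'\) with \(\kappa(t')<\infty\). Gronwall's inequality,
followed by \(R\to\infty\), shows that on \([t',t_1]\) the function
\(D\) is bounded and \(\|w_t\|^2\) is integrable. Then
\(\|\Bw\|^2\) and \(\|\Lw\|^2\) are integrable there too. We may
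now let \(R\to\infty\) in the time integral of \eqref{eq:cutoff}.
Thus \(D\) is absolutely continuous on \([t',t_1]\), and
\begin{equation}\label{eq:energies}
 D'=2\re(\Lw,w_t)+O(\kappa D),\qquad
 H'=2\re(w,w_t)+O(\kappa H).
\end{equation}
The second identity holds almost everywhere on all of \(I\), where
\(H\) is absolutely continuous by dominated convergence.
Since \(2|(w,\Bw)|\le D+C\kappa H\), it gives
\begin{equation}\label{eq:H}
 -3D-C\kappa H\le H'\le C\kappa H .
\end{equation}
The upper bound shows that \(w=0\) for \(t\ge\tau\).

\smallskip
\noindent\emph{Case} (a)\emph{: earlier times.}
Suppose that \(H(t')>0\) for some \(t'<\tau\). By continuity we may
assume \(\kappa(t')<\infty\). Let \(\tau'\le\tau\) be the first
zero of \(H\) after \(t'\), and put \(N=D/H\) on \([t',\tau')\).
Since \((\Lw-Nw,w)=0\), equations \eqref{eq:energies} and
\eqref{eq:weak} give
\begin{align*}
 HN'&=2\re(\Lw-Nw,w_t)+O(\kappa D)\\
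 &=-2\|\Lw-Nw\|^2+2\re(\Lw-Nw,\Bw)+O(\kappa D)\le C\kappa D .
\end{align*}
So \(N'\le C\kappa N\), and \(N\) is bounded on \([t',\tau')\).
By \eqref{eq:H}, \((\log H)'\ge-3N-C\kappa\). The right side is
integrable, which contradicts \(H(\tau')=0\).
\end{proof}

\subsection{Parallel tensors}
Write \(h(t)=h(\tau)e^{v(t)}\), with \(v\) self-adjoint for
\(h(\tau)\). Uniform equivalence of the metrics means that \(v\) is
bounded. Endomorphisms of \(E\) act on tensors as derivations.

\begin{lemma}\label{lem:parallel}
Let \(\sigma\) be a \(\nabla^\tau\)-parallel tensor formed from
\(E\) and \(E^*\). For every \(t\in J\), it is \(\nabla^t\)-parallel
and \(v(t)\cdot\sigma=0\).
\end{lemma}
\begin{proof}
Let \(V\) be the tensor bundle containing \(\sigma\), with induced
metrics \(k(t)\). Both sides of \eqref{eq:bundle} extend to \(V\) as
derivations, so \(k^{-1}k_t=-g^{i\bar j}R^V_{i\bar j}\). Define
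\[
 y(t)=k(t)^{-1}k(\tau)\sigma=e^{-v(t)}\cdot\sigma .
\]
In a holomorphic frame,
\(\partial_i(k(t)y)=\partial_i(k(\tau)\sigma)=k(\tau)\nabla_i^\tau\sigma=0\).
This says that \(\nabla^t_iy=0\) at every time. Consequently
\[
 y_t=g^{i\bar j}R^V_{i\bar j}y
    =g^{i\bar j}\bigl(\nabla^t_i\partial_{\bar j}y
       -\partial_{\bar j}\nabla_i^ty\bigr)=\Box y .
\]
The section \(\sigma\) is holomorphic, so \(\Box\sigma=0\) at every
time. Thus \(w=y-\sigma\) solves \(w_t=\Box w\) with \(w(\tau)=0\).
Since \(|\sigma|_{k(\tau)}\) is constant, \(w\) is bounded and
\(|w_t|\le C|S|\). Lemma~\ref{lem:unique} gives \(y=\sigma\).
Hence \(\nabla_i^t\sigma=0\), and \(\sigma\) is parallel.
Finally \(e^{-v}\cdot\sigma=\sigma\) implies \(v\cdot\sigma=0\),
because \(v\) acts self-adjointly.
\end{proof}

This proves Theorem~\ref{thm:bundle}(i).

\subsection{Reduction of the metric}
Parallel tensors detect only the closure of the holonomy group.
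The remaining directions are central, and we recover them from a
scalar heat equation.

Let \(\mathfrak g=\mathfrak h_\tau\oplus i\mathfrak h_\tau\), and
let \(\mathfrak q\) be its \(h(\tau)\)-orthogonal complement in
\(\End E\). Let \(Q\) be the orthogonal projection onto
\(\mathfrak q\), and let \(\mathfrak c\) be the commutant of
\(\mathfrak g\). All of these are \(\nabla^\tau\)-parallel; in
particular \(Q\) is holomorphic. Put
\(a=\nabla^t-\nabla^\tau\), a form of type \((1,0)\). Then
\begin{equation}\label{eq:log}
 a_i=e^{-v}\nabla_i^\tau(e^v),\qquad
 S=-e^{-v}\partial_t(e^v),\qquad
 R_{i\bar j}(t)=R_{i\bar j}(\tau)-\partial_{\bar j}a_i .
\end{equation}

\begin{lemma}\label{lem:reduction}
For \(t\in J\), the section \(v\) takes values in
\(i\mathfrak h_\tau\), and \(a\) and \(S\) take values in
\(\mathfrak g\).
\end{lemma}
\begin{proof}
The hypotheses pass to the universal cover, where the distance from
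a lift of \(p\) is at least the pullback of \(\rho\).
The bundle \(\mathfrak h_\tau\) lifts to the holonomy algebra bundle
of the cover. So we may assume that \(M\) is simply connected.
The holonomy group is then connected and acts trivially on
\(\mathfrak c\). Hence \(\mathfrak c\) is spanned by global parallel
sections.

Apply Lemma~\ref{lem:parallel} to these sections and to \(Q\).
It shows that \(v\) commutes with \(\mathfrak c\), and that
\(\ad v\) preserves \(\mathfrak g\). Write \(v=v_1+v_2\), with
\(v_1\in\mathfrak g\) and \(v_2\in\mathfrak q\).
Then \([v_2,\mathfrak g]\subset\mathfrak g\). On the other hand,
\(\ad\mathfrak h_\tau\) is skew-adjoint and preserves
\(\mathfrak g\), so \([v_2,\mathfrak g]\subset\mathfrak q\).
Therefore \(v_2\in\mathfrak c\). Moreover \(v_2=v-v_1\) commutes
with \(\mathfrak c\).

Thus \(v_2\) lies in the intersection of \(\mathfrak q\) with the
center of \(\mathfrak c\). This parallel subbundle of
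\(\mathfrak c\) has a parallel orthonormal frame \(B_1,\dots,B_d\),
whose members commute with each other and with \(\mathfrak g\).
Write \(v_2=\sum_jf_jB_j\). If \(\mathcal D\) is \(\partial_t\) or
\(\nabla_i^\tau\), then
\begin{equation}\label{eq:dexp}
 e^{-v}\mathcal D(e^v)
 =\int_0^1e^{-r\ad v_1}(\mathcal Dv_1)\,dr
  +\sum_j(\mathcal Df_j)B_j ,
\end{equation}
and the integral lies in \(\mathfrak g\).

We have \(QR_{i\bar j}(\tau)=0\) by Ambrose--Singer. The last two
identities in \eqref{eq:log} therefore give two expressions for
\(QS\):
\[
 -\sum_j(\partial_tf_j)B_j=QS
 =-g^{k\bar l}\partial_{\bar l}(Qa_k)=-\sum_j(\Delta f_j)B_j .
\]
Each \(f_j\) is thus a bounded solution of
\(\partial_tf_j=\Delta f_j\), with \(f_j(\tau)=0\) and
\(|\partial_tf_j|\le C|S|\). Lemma~\ref{lem:unique}, for the trivial
line bundle, gives \(f_j=0\). So \(v\) is a self-adjoint section of
\(\mathfrak g\), that is, a section of \(i\mathfrak h_\tau\).
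The assertions about \(a\) and \(S\) follow from \eqref{eq:log} and
\eqref{eq:dexp}.
\end{proof}

This proves Theorem~\ref{thm:bundle}(ii).

\subsection{The holonomy groups}
We finish as in \cite[Lemmas 3.2 and 3.4]{Liao}, and include the
argument to show that compactness plays no role in it.
The isometry \(W=U(t)U(\tau)^{-1}\) solves \(W_t=\frac12SW\), with
\(W(\tau)=\Id\). Since \(S\in\mathfrak g\), conjugation by \(W\)
preserves \(\mathfrak g\). The connection
\(\widehat\nabla=W^{-1}\circ\nabla^t\circ W\) is
\(h(\tau)\)-unitary, and
\[
 \widehat\nabla-\nabla^\tau=W^{-1}\nabla^\tau W+W^{-1}aW,\qquad
 \partial_t(W^{-1}\nabla^\tau W)=\tfrac12W^{-1}(\nabla^\tau S)W .
\]
By Lemma~\ref{lem:reduction}, the difference
\(\Xi=\widehat\nabla-\nabla^\tau\) is \(\mathfrak g\)-valued.
It is skew-adjoint, so it is \(\mathfrak h_\tau\)-valued.

Let \(P\) and \(\widehat P\) be the parallel transports of
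\(\nabla^\tau\) and \(\widehat\nabla\) along a loop \(\gamma\) based
at \(p\). Then
\[
 (P^{-1}\widehat P)'
 =-\bigl(P^{-1}\Xi(\dot\gamma)P\bigr)\,P^{-1}\widehat P ,
\]
and the coefficient lies in the fixed Lie algebra
\((\mathfrak h_\tau)_p\). This equation can be solved within the Lie
group \(\Hol_p^0(\nabla^\tau)\), whether or not that group is
closed. By uniqueness, \(P^{-1}\widehat P\) stays in it. Hence the
\(\widehat\nabla\)-transport around \(\gamma\) belongs to
\(\Hol_p(\nabla^\tau)\), and to \(\Hol_p^0(\nabla^\tau)\) if
\(\gamma\) is contractible. Conjugation by \(U(\tau)\) gives
Theorem~\ref{thm:bundle}(iii). In case (a) we may exchange \(t\) and
\(\tau\), which gives equality and completes the proof.

\section{Further aspects of the hypotheses}\label{sec:further}
\subsection{Integrability in time}
In Theorem~\ref{thm:main} as stated, \eqref{eq:integrable} cannot be
replaced by a bound \(C/t\), even when \(T=0\).
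By \cite[Theorem 1.1]{Top}, the flat unit disc is the initial value
of a smooth Ricci flow which is complete for \(t>0\) and whose Gauss
curvature lies between \(-1/(2t)\) and a constant. The disc carries
no complete flat conformal metric. So the holonomy is trivial at
\(t=0\) and is \(U(1)\) afterwards. The initial metric of this
example is incomplete.

\subsection{Completeness alone}
Without a condition at infinity, holonomy can also decrease.
Let \(\chi\ne0\) be a function of Gevrey order less than two, with
compact support in \((0,\infty)\). Tychonoff's series
\[
 f(t,x)=\sum_{k\ge0}\chi^{(k)}(t)\frac{(2x)^{2k}}{(2k)!}
\]
solves \(f_t=\frac14f_{xx}\). On the product of \(\C\) with an
elliptic curve, the metrics \(|dz|^2+e^{f(t,\re z)}|d\zeta|^2\) form
a second Chern--Ricci flow. They are complete, because the fibers
are compact. Their holonomy is trivial for \(t\) outside the support
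of \(\chi\), and is \(U(1)\) whenever \(\chi'(t)\ne0\).

\end{document}
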